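\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}
\title{Stein Neighborhoods by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forstneri\v c and Wold characterized the Stein compacta in $\C^n\times Z$,
with $Z$ a complex space, that lie over a totally real submanifold of $\C^n$.
We give a short proof of their theorem in which the Stein neighborhood
is a sublevel set of one explicit function.
\end{abstract}
\maketitle

\section{Compact sets over a totally real base}
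Complex spaces are assumed to be reduced and paracompact. The hull of a
compact set $A$ with respect to the holomorphic functions on a complex space
$D\supset A$ is written $\widehat A_{\cO(D)}$. We call $A$ a
{\em Stein compactum} if each of its neighborhoods contains an open Stein
neighborhood of $A$. A function on a complex space is {\em strongly
plurisubharmonic} of class $\cC^k$, $k\ge 2$, if it extends locally to such
a function when the space is locally embedded in some $\C^d$. The choice of
embedding does not matter; see \cite{De}.

Fix a complex space $Z$ and let $\pi\colon\C^n\times Z\to\C^n$ be the
projection. The fibers of a set $A\subset\C^n\times Z$ are
$A_\zeta=\{z\in Z\colon(\zeta,z)\in A\}$, $\zeta\in\C^n$.
Throughout, $M$ is a totally real submanifold of $\C^n$ of class $\cC^1$,
for example $M=\R^n$.

\smallskip
{\em Question:} Can one tell from the fibers whether a compact subset of
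$M\times Z$ is a Stein compactum?
\smallskip

Forstneri\v c and Wold \cite[Theorem 1.1]{FW} answered this as follows.

\begin{theorem}\label{main}
Let $S\subset M\times Z$ be compact and put $P=\pi(S)$.
The following are equivalent.
\begin{itemize}
\item[(a)] $S$ is a Stein compactum in $\C^n\times Z$.
\item[(b)] Each open neighborhood $U$ of $S$ in $M\times Z$ contains open
subsets $V\Subset\Omega$ of $M\times Z$ such that $S\subset V$ and,
for all $p\in P$,
\[
  \Omega_p\ \text{is Stein}\quad\text{and}\quad
  \widehat{(S_p)}_{\cO(\Omega_p)}\subset V_p.
\]
\end{itemize}
\end{theorem}

The theorem supplies the Stein neighborhoods needed for the equivalence of
the Oka properties in \cite{F:OM}; see also \cite[Chapter 3]{F:book}.

The proof in \cite{FW}, which is written out for $M=\R^n$, is the only one
known to us. It has three stages. A strongly plurisubharmonic function near
$S$ is built by gluing with maxima. Next, each boundary point of $V$ is
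separated from $S$ by a second such gluing, which uses approximation by
entire functions on $\R^n$. Finally, the separating functions are assembled
into a plurisubharmonic polyhedron in a thin tube. We replace all three
stages by the formula
\[
   \rho(\zeta,z)=\sum_j\chi_j(\zeta)\rho_{p_j}(z)+C\tau(\zeta).
\]
Here the $\chi_j$ are cutoff functions, $\rho_{p_j}$ is a function on a single
fiber, and $\tau(\zeta)=|\mathrm{Im}\,\zeta|^2$ when $M=\R^n$. No approximation
theorem, gluing by maxima or polyhedron is needed, and the argument is the
same for every $M$.

\begin{remark}
Both operations in this formula are familiar. Forstneri\v c and
Sigur\dj{}ard\'ottir \cite{FS} average fiberwise strongly plurisubharmonic
functions over a parameter space in their characterization of tame families
of Stein structures. Mongodi and Tomassini \cite[\S 3]{MT} obtain Stein
neighborhoods in complexified foliations by adding a large multiple of a
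function whose Levi form is positive across the leaves. Poletsky
\cite[\S 2]{Po}, who glues with maxima, also lets a strongly plurisubharmonic
function on the base absorb the errors caused by cutoffs. The point here is
that the average already keeps its negative sublevel sets inside the
prescribed neighborhood, so nothing else has to be constructed.
\end{remark}

We use three classical facts. The first is also the final step in \cite{FW}.

\begin{itemize}
\item[(I)] A complex space with a $\cC^2$ strongly plurisubharmonic
exhaustion function is Stein (Narasimhan \cite{Na}).

\item[(II)] On some open set $X\subset\C^n$ containing $M$ there is a $\cC^2$
strongly plurisubharmonic function $\tau\ge0$ that vanishes on $M$.
For smooth $M$ the squared distance to $M$ will do; the $\cC^1$ case is due
to Harvey and Wells \cite{HW}.

\item[(III)] If $A,B$ are compact sets in a Stein space $D$ and
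$B\cap\widehat A_{\cO(D)}=\varnothing$, then some smooth strongly
plurisubharmonic function on $D$ is negative on $A$ and positive on $B$.
\end{itemize}

To see (III), choose by compactness finitely many $f_i\in\cO(D)$ with
$\max_i|f_i|<1$ on $A$ and $\max_i|f_i|>1$ on $B$. If $\sigma$ is any smooth
strongly plurisubharmonic function on $D$, take
$\sum_i|f_i|^{2k}-1+\epsilon\sigma$ with $k$ large and then $\epsilon>0$ small.

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). This is the easy direction, and we argue as in \cite{FW}.
Take a Stein neighborhood $W$ of $S$ such that
$\Omega=W\cap(M\times Z)$ lies in $U$. For $p\in P$ the set
$\{p\}\times\Omega_p$ is a closed subvariety of $W$, hence Stein. Any open
$V\Subset\Omega$ containing the compact set
$\widehat S_{\cO(W)}\cap(P\times Z)$ then satisfies (b).

(b)$\Rightarrow$(a). Let $N\subset X\times Z$ be an open neighborhood of $S$,
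and apply (b) to $U=N\cap(M\times Z)$. After shrinking $N$ we have
$\Omega=N\cap(M\times Z)$. Choose a compact set $K\subset N$ whose interior
in $\C^n\times Z$ contains $V$, and let $E$ be the boundary of $K$.

For $p\in P$ we have $K_p\subset\Omega_p$ and $E_p\cap V_p=\varnothing$.
By (III) there is a smooth strongly plurisubharmonic function $\rho_p$ on
$\Omega_p$ such that
\begin{equation}\label{signs}
   K_\zeta\subset\Omega_p,\qquad
   \rho_p<0\ \text{ on } S_\zeta,\qquad
   \rho_p>0\ \text{ on } E_\zeta
\end{equation}
for $\zeta=p$. Since $K$, $S$ and $E$ are compact, (\ref{signs}) remains true
for all $\zeta$ in an open ball $B_p\subset\C^n$ about $p$. Choose
$p_1,\ldots,p_m\in P$ and nonnegative functions
$\chi_j\in\cC_0^\infty(B_{p_j})$ with $\sum_j\chi_j>0$ on $P$, and set
\[
   \varphi(\zeta,z)=\sum_{j=1}^m\chi_j(\zeta)\rho_{p_j}(z),
\]
the $j$th term being zero for $\zeta\notin\supp\chi_j$. The three conditions
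in (\ref{signs}) show, in turn, that $\varphi$ is defined and smooth near $K$,
that $\varphi<0$ on $S$, and that $\varphi\ge0$ on $E$. Fix $c<0$ with
$\varphi<c$ on $S$. The compact set $L=\{w\in K\colon\varphi(w)\le c\}$
misses $E$, so it lies in the interior of $K$.

We claim that $\rho=\varphi+C\,\tau\circ\pi$ is strongly plurisubharmonic near
$L$ when $C>0$ is large. As $L$ is compact and increasing $C$ preserves this
property, it suffices to find $C$ for one point $w=(\zeta,z)\in L$. Only the
terms with $\zeta\in\supp\chi_j$ occur near $w$. Embed a neighborhood of $z$
in $\C^d$ and extend the corresponding $\rho_{p_j}$ to strongly
plurisubharmonic functions. We can then compute Levi forms $\cL$ at $w$, on
vectors $(\xi,\eta)\in\C^n\times\C^d$. Since $\varphi(w)\ne0$, some
$\chi_j(\zeta)$ is positive, and hence
\[
   \cL_\varphi(0,\eta)=\sum_j\chi_j(\zeta)\,\cL_{\rho_{p_j}}(\eta)>0
   \qquad(\eta\ne0).
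\]
The form $\cL_{\tau\circ\pi}(\xi,\eta)=\cL_\tau(\xi)$ is nonnegative, and
positive for $\xi\ne0$. It is therefore positive on the compact set of unit
vectors where $\cL_\varphi\le0$. So $\cL_\varphi+C\cL_{\tau\circ\pi}$ is
positive definite at $w$ for large $C$, and by continuity also near $w$.
This proves the claim.

Put $W=\{w\in K\colon\rho(w)<c\}$. Since $\rho\ge\varphi$, with equality on
$S$, we have $S\subset W\subset L\subset N$. The set $W$ is open because $L$
lies in the interior of $K$. For $c'<c$ the set
$\{w\in K\colon\rho(w)\le c'\}$ is compact, so $1/(c-\rho)$ is a strongly
plurisubharmonic exhaustion function on $W$. By (I), $W$ is Stein.
\end{proof}

The argument also gives a criterion that involves only one neighborhood.

\begin{corollary}\label{one}
Let $S\subset M\times Z$ be compact, and let $K\subset X\times Z$ be a compact
neighborhood of $S$ with boundary $E$. Suppose that for each $p\in\pi(S)$
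some smooth strongly plurisubharmonic function near $K_p$ is negative on
$S_p$ and positive on $E_p$. Then $K$ contains an open Stein neighborhood
of $S$.
\end{corollary}

\begin{proof}
Call the given function $\rho_p$ and its domain $\Omega_p$, and read the
preceding proof from (\ref{signs}) onward.
\end{proof}

\section{Stein neighborhoods without a product structure}
This section is not needed for Theorem \ref{main}. It shows that the same
proof applies when $\pi$ is replaced by an arbitrary holomorphic map. The
functions $\rho_p$ must then be extended off their fibers. Results of this
kind go back to Richberg \cite{Ri}; we use the following case of a theorem
of Demailly \cite[Theorem 4]{De}.

\begin{theorem}\label{extension}
Let $A$ be a closed subvariety of a complex space, let $\psi$ be a smooth
strongly plurisubharmonic function on $A$, and let $\delta>0$. Then some open
neighborhood of $A$ carries a smooth strongly plurisubharmonic function
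$\psi'$ with $|\psi'-\psi|<\delta$ on $A$.
\end{theorem}

Let $Y$ be a complex space and $h\colon Y\to\C^n$ a holomorphic map. For
$A\subset Y$ we now write $A_\zeta=A\cap h^{-1}(\zeta)$, and we give the
fibers of $h$ their reduced structure.

\begin{corollary}\label{maps}
Let $S\subset h^{-1}(M)$ be compact and put $P=h(S)$. Then $S$ is a Stein
compactum in $Y$ if and only if condition {\rm (b)} of Theorem \ref{main}
holds with $h^{-1}(M)$ in place of $M\times Z$.
\end{corollary}

\begin{proof}
Follow the proof of Theorem \ref{main}, replacing $\pi$ by $h$ and products
with $Z$ by preimages under $h$. Necessity is unchanged. For sufficiency,
choose $N$, $K$, $E$ and $\rho_p$ as before. Since $\Omega_p$ is a closed
subvariety of $N$, Theorem \ref{extension} lets us take $\rho_p$ smooth and
strongly plurisubharmonic on an open set $D_p\subset Y$ containing
$\Omega_p$, still negative on $S_p$ and positive on $E_p$. Then
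(\ref{signs}), with $D_p$ in place of $\Omega_p$, holds for $\zeta$ near $p$.
Put $\varphi=\sum_j(\chi_j\circ h)\rho_{p_j}$ and define $c$ and $L$ as before.

Near $w\in L$, embed $Y$ in $\C^d$, extend $h$ holomorphically, and extend the
relevant $\rho_{p_j}$ to strongly plurisubharmonic functions. On $\ker dh_w$
the form $\cL_\varphi$ equals $\sum_j\chi_j(h(w))\cL_{\rho_{p_j}}$, which is
positive definite. The form $\cL_{\tau\circ h}$ is nonnegative, and positive
off $\ker dh_w$. As before, $\rho=\varphi+C\,\tau\circ h$ is strongly
plurisubharmonic near $L$ for large $C$, and $\{w\in K\colon\rho(w)<c\}$ is a
Stein neighborhood of $S$ contained in $N$.
\end{proof}

\end{document}
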